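\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\rs}{\mathrm s}
\newcommand{\ru}{\mathrm u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

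\title{Bifurcation Equations for Heteroclinic Networks to All Orders:\\ Optimal Remainders and Quasi-Analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finite heteroclinic networks of hyperbolic equilibria and periodic orbits in any dimension, with tangencies allowed. For a vector field of class $C^r$, $r>1$, the search for nearby solutions is reduced to $C^r$ bifurcation equations. These are expanded in exponential polynomials of the travel times, uniformly in the itinerary and the parameters. Resonances, multiple eigenvalues, flips and degenerate unfoldings are all admitted. The relative remainder caused by a passage near a vertex is essentially the $(r-1)$st power of the distance of closest approach, and this exponent is optimal. Smooth vector fields thus have expansions to all orders. For analytic vector fields, the expansion in the times spent near equilibria determines the equations, whatever the spectrum. As an application, isolated $1$-periodic orbits cannot accumulate on a nondegenerate homoclinic orbit to an analytic saddle in $\R^n$ with real eigenvalues.
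\end{abstract}

\section{Introduction}

The solutions of an ordinary differential equation
\begin{equation}\label{e:ode}
\dot u=f(u;\mu),\qquad u\in\R^n,
\end{equation}
that stay near a heteroclinic network can be listed by their itineraries. For each itinerary, existence reduces to finitely many equations per connection. The unknowns are the times spent near the vertices, the positions along tangent directions, and the parameter $\mu$. What can be learned about a bifurcation depends on how accurately these equations are known for large travel times. This article determines that accuracy for networks of hyperbolic equilibria and periodic orbits.

The reduction goes back to Shil'nikov \cite{Sh} and Lin \cite{Lin}. For equilibria, leading terms were obtained in \cite{Deng,Lin,San}, and Sandstede \cite{San} also found the next terms needed for flip bifurcations; see the survey \cite{HS}. Periodic orbits were included in \cite{KR,Ra05}. The closest result, and our starting point, is the main theorem of Rademacher \cite{Ra}. It assumes $f\in C^{k+2}$, $k\geq1$, simple leading eigenvalues and a transverse unfolding. It provides $C^k$ equations for arbitrary itineraries with tangencies, together with their leading terms. The terms beyond the spectral gaps are left open in \cite[Remark 1.1]{Ra}.

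Complete expansions are known for the passage near a single smooth saddle in the plane, see \cite{MV} and its references, and with three hyperbolic directions \cite{Dui,RR}. In higher dimensions, logarithmic expansions of linearising maps are constructed in \cite{BNY,Ec,KL}. For analytic planar saddles, Il'yashenko \cite{Il} proved that the expansion determines the transition map, although it may diverge \cite{Tr}. We know of no earlier result that gives the optimal remainder in finite smoothness, or quasi-analyticity for saddles of arbitrary dimension and spectrum.

Our proof in finite smoothness uses no normal form. We lengthen a passage by inserting a short piece of orbit where it is closest to the vertex. Taylor's theorem applies to that piece, and shows that the bifurcation equations approximately satisfy a linear recurrence in each travel time. The expansion follows by telescoping, in the manner of Campanato's characterisation of H\"older spaces \cite{Ca}. In the analytic case we deform the eigenvalues by a complex parameter and average over a circle that avoids all resonances. Such circles are familiar from the theory of monogenic functions in small divisor problems \cite{MS}. The concluding Phragm\'en--Lindel\"of argument follows \cite{Il}.

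\subsection{Description of the main result}

Consider an itinerary in which the connection $q_j$ leads from the vertex $p_{j-1}$ to $p_j$. Let $T_i$ be the time spent near $p_i$, counted in revolutions if $p_i$ is a periodic orbit. Let $v_j$ be the coordinates along the common tangent directions at $q_j$. Denote the leading un/stable rates at $p_i$ by $\kappa_i^{\ru/\rs}>0$, and put
\begin{equation}\label{e:weights}
w_{j,i}=\begin{cases}\exp\big(-\sum_{l=j}^{i}\kappa_l^\ru T_l\big),& i\geq j,\\[1mm]
\exp\big(-\sum_{l=i}^{j-1}\kappa_l^\rs T_l\big),& i<j,\end{cases}
\qquad
\rho_i=e^{-\kappa_i^*T_i},\qquad
\kappa_i^*=\frac{\kappa_i^\rs\kappa_i^\ru}{\kappa_i^\rs+\kappa_i^\ru}.
\end{equation}
The weight $w_{j,i}$ measures the influence of the $i$th passage on the $j$th connection. The number $\rho_i$ is the typical distance of closest approach to $p_i$.

Let $f\in C^r$ for any real $r>1$. Theorem~\ref{t:main} states that the solutions correspond to the common zeros of $C^r$ functions $\Xi_j(T,v,\mu)$. For every $m\geq1$, each $\Xi_j$ is the sum of the splitting function of $q_j$, an exponential polynomial in $T_{j-m},\dots,T_{j+m-1}$, and a remainder. For $0\leq k<r-1$, the remainder and its first $k$ derivatives are of order
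\begin{equation}\label{e:intro}
\Big(\sum_{i=j-m}^{j+m-1}w_{j,i}\,\rho_i^{\,r-1-k}+w_{j,j-m-1}+w_{j,j+m}\Big)^{1-\delta}
\end{equation}
for any $\delta>0$ and small $\mu$. Hyperbolicity of the vertices is the only assumption. The exponent $r-1-k$ cannot be raised in any term of the sum (Proposition~\ref{p:sharp}).

For $f\in C^\infty$ the expansion continues to all orders, and so covers flips of any depth. For $f\in C^3$, the least smoothness allowed in \cite{Ra}, the exponent of the relative error in $T_j$ and $T_{j-1}$ is twice the one given there; see \eqref{e:C3}.

One cannot ask for convergence, by \cite{Tr}, but one can ask whether the expansion loses information. Theorem~\ref{t:an} shows that for analytic $f$ it does not, as long as only the times near equilibria are varied. Corollary~\ref{c:dulac} derives a finiteness result of Dulac type in $\R^n$.

\begin{remark}
We do not know whether Theorem~\ref{t:an} remains true when the number of revolutions about a periodic orbit is varied. Stability of the bifurcating solutions is not studied here.
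\end{remark}

Section~\ref{s:set} fixes the setting, and \S\ref{s:coord} introduces coordinates for trajectories. Both theorems are stated and proven in \S\ref{s:bif}. Section~\ref{s:sample} contains the example for optimality and the application to homoclinic orbits.

\section{Setting and Preparation}\label{s:set}

For $\beta>0$, let $C^\beta$ consist of the functions whose derivatives of order $\lceil\beta\rceil-1$ are H\"older continuous with exponent $\beta+1-\lceil\beta\rceil$. For integer $\beta$ this is a Lipschitz class, which locally contains the usual one. Its norm is $\|\cdot\|_\beta$, and $\|\cdot\|_0$ is the supremum norm.

\begin{hypothesis}\label{h:1}
The vector field $f$ is $C^r$ in $(u,\mu)$ for some $r>1$. At $\mu=0$ it has a network of finitely many hyperbolic equilibria or periodic orbits (vertices) and finitely many connecting orbits (edges).
\end{hypothesis}

We put $\ell=\lceil r\rceil-1$ and use the following standard facts on convex domains.
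\begin{enumerate}
\item[(F1)] Composition, flows and implicit functions preserve $C^r$. The fixed point of a $C^r$ family of contractions is $C^r$ in the parameters, with a bound depending only on the $C^r$ norm and the contraction constant. This applies in spaces of bounded sequences if each component depends on boundedly many coordinates, with uniform bounds.
\item[(F2)] $\|gh\|_{r-1}\leq C\|g\|_{r-1}\|h\|_{r-1}$. If $h$ is bounded in $C^r$, then $\|g\circ h\|_{r-1}\leq C\|g\|_{r-1}$.
\item[(F3)] In finite dimensions, $\|g\|_k\leq C\|g\|_0^{1-k/\beta}\|g\|_\beta^{k/\beta}$ for $0\leq k\leq\beta$.
\end{enumerate}

At an equilibrium let $\T=\R$ and let $\phi^t$ be the flow. At a periodic orbit let $\T=\Z$ and let $\phi^t$ be the iterates of a Poincar\'e map. The local stable and unstable manifolds are $C^r$, jointly in $\mu$. We can therefore choose $C^r$ coordinates $(x,y)$ in which they are $\{y=0\}$ and $\{x=0\}$. Then
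\[
D\phi^t(0)=\diag(A^t,B^{-t}),
\]
where $A^t,B^t$, $t\in\T$, are matrix groups of class $C^{r-1}$ in $\mu$. Write their eigenvalues as $e^{-a_\nu t}$ and $e^{-b_\nu t}$, so that $\Re a_\nu,\Re b_\nu>0$. The rates in \eqref{e:weights} are $\kappa^\rs=\min\Re a_\nu$ and $\kappa^\ru=\min\Re b_\nu$, taken at $\mu=0$.

\begin{definition}
Let $\Gamma^\ru(\mu)$ be the set of finite sums of the $a_\nu$ and $b_\nu$, repetitions allowed, that contain at least one $b_\nu$. Let $\cE_K^\ru(\mu)$ be the span of the functions $t^le^{-\gamma t}$ on $\T$, where $l<K$ and $\gamma\in\Gamma^\ru(\mu)$ has at most $K$ summands. The sets $\Gamma^\rs(\mu)$ and $\cE^\rs_K(\mu)$ are defined in the same way, with at least one $a_\nu$.
\end{definition}

Note that $\cE^\ru_K\cdot\cE^{\rs/\ru}_K\subset\cE^\ru_{2K}$, and that these spaces are translation invariant.

An \emph{itinerary} is a finite or infinite sequence of edges $q_j$ such that $q_j$ leads from $p_{j-1}$ to $p_j$. Objects belonging to $p_i$ or $q_j$ carry the index $i$ or $j$. At an end of the itinerary we put $T_i=\infty$. As an auxiliary device we allow $T_i=\infty$ at other vertices too. A weight that contains an infinite time, or an index beyond the ends, is zero.

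\medskip\noindent\textsc{Notation.}
Constants $C,c>0$ do not depend on the itinerary or the travel times. They may depend on the integers $m$ and $k$ in \eqref{e:intro}. We write $F\lesssim G$ if for every $\delta>0$ there are $C,\mu_0>0$ such that $F\leq CG^{1-\delta}$ for $|\mu|\leq\mu_0$. Sequences carry the supremum norm. Unless stated otherwise, norms of functions are taken in all continuous variables, including $\mu$, with each continuous travel time ranging over $[T_i,T_i+1]$.

\section{Coordinates of trajectories}\label{s:coord}

\subsection{Passage coordinates}

We begin with Shil'nikov's boundary value problem at a vertex. The box of radius $R$ is the set $|x|,|y|\leq R$.

\begin{lemma}\label{l:pass}
There are $0<R_0<R_1$ with the following property. For small $\mu$, $1\leq T\in\T$ and $|\xi|,|\eta|\leq R_0$, exactly one orbit segment in the box of radius $R_1$ satisfies $x(0)=\xi$ and $y(T)=\eta$. Put
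\[
S^T(\xi,\eta)=\big(X^T(\xi,\eta),Y^T(\xi,\eta)\big)=(x(T),y(0)).
\]
Then $X^T(0,\eta)=0$, $Y^T(\xi,0)=0$, $\|S^T\|_r\leq C$, $\|S^T\|_1\leq Ce^{-cT}$, and
\begin{equation}\label{e:pass}
\|X^T\|_{r-1}+\|\partial_\xi X^T\|_{r-1}\lesssim e^{-\kappa^\rs T},\qquad
\|Y^T\|_{r-1}+\|\partial_\eta Y^T\|_{r-1}\lesssim e^{-\kappa^\ru T}.
\end{equation}
\end{lemma}

\begin{proof}
Choose Euclidean norms in which $\|A^t\|,\|B^t\|\leq e^{-ct}$ for $t\geq0$, and use the maximum norm on pairs. For $0\leq s\leq3$ the implicit function theorem defines $S^s$ near the origin, with linear part $\diag(A^s,B^s)$. For small $R_1$ and $s\in[1,3]$, it has a Lipschitz constant $\vartheta<1$ on the box.

Split $T$ into $N$ steps $s_0,\dots,s_{N-1}$, all equal to $1$ except the last, which lies in $[1,3]$. The points reached after each step solve
\[
(x_{l+1},y_l)=S^{s_l}(x_l,y_{l+1}),\qquad x_0=\xi,\quad y_N=\eta .
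\]
This is a contraction in the supremum norm. Its solution is $1$-Lipschitz in $(\xi,\eta)$ and, by (F1), bounded in $C^r$ independently of $N$. Invariance of $\{x=0\}$ and $\{y=0\}$ gives $|x_l|\leq\vartheta^l|\xi|$ and $|y_l|\leq\vartheta^{N-l}|\eta|$. Hence the whole segment lies in the box if $R_0/R_1$ is small, and (F3) gives the bound on $\|S^T\|_1$.

For $l<N$ we have $y_l=Y^{s_l}(X^l(\xi,y_l),y_{l+1})$. Differentiating in $\eta$ gives
\[
\partial_\eta Y^T=B_0B_1\cdots B_{N-1},\qquad
B_l=\big(1-\partial_\xi Y^{s_l}\,\partial_\eta X^l\big)^{-1}\partial_\eta Y^{s_l}.
\]
The $B_l$ are bounded in $C^{r-1}$, and $|B_l-B^{s_l}|\leq C(e^{-cl}+e^{-c(N-l)})$. Given $\delta>0$ and small $\mu$, any product of $L$ consecutive factors is therefore at most $Ce^{-(1-\delta)\kappa^\ru L}$. This holds even if the factors are evaluated at different points. By the Leibniz rule, the derivatives and H\"older differences in the $C^{r-1}$ norm consist of $O(N^\ell)$ terms, each with at most $\ell$ differentiated or differenced factors. This proves the bound on $\partial_\eta Y^T$. The bound on $Y^T$ follows by integration from $\eta=0$, and those on $X^T$ by time reversal.
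\end{proof}

We put $S^\infty=0$. The exponents in the expansion come from the next lemma.

\begin{lemma}\label{l:jet}
There is $K=K(n,r)$ such that, for each small $\mu$, the Taylor coefficients of order at most $\ell$ of $X^s$ and $Y^s$ at $(\xi,\eta)=0$ belong, as functions of $s\geq0$, to $\cE_K^\rs(\mu)$ and $\cE_K^\ru(\mu)$, respectively.
\end{lemma}

\begin{proof}
Let $Y^s_{[k]}$ be the homogeneous Taylor part of degree $k$. We use induction on $k$, simultaneously for $X$ and $Y$; the case $k=1$ is clear. Concatenating two passages gives
\[
Y^{s+t}(\xi,\eta)=Y^s(\xi,y_*),\qquad x_*=X^s(\xi,y_*),\qquad y_*=Y^t(x_*,\eta).
\]
Since $Y^t(\cdot,0)=0$, the linear part of $y_*$ is $B^t\eta$. Moreover, its part of degree $k$ involves only coefficients of $S^s$ of order less than $k$. Therefore
\[
Y^{s+t}_{[k]}(\xi,\eta)=Y^s_{[k]}(\xi,B^t\eta)+Q_t(s).
\]
Here $Q_t(s)$ is a polynomial of bounded degree in the coefficients of $S^s$ of order less than $k$, and each of its monomials contains a coefficient of $Y^s$. By induction, $Q_t\in\cE^\ru_{K'}(\mu)$ with $K'$ bounded in terms of $n$ and $k$.

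On homogeneous polynomials that vanish for $\eta=0$, the substitution $\eta\mapsto B^t\eta$ has eigenvalues $e^{-\gamma t}$ with $\gamma\in\Gamma^\ru(\mu)$. If $\T=\Z$, take $t=1$. If $\T=\R$, differentiate at $t=0$. This is allowed because the $\ell$-jets of $\phi^t$ form a continuous, hence smooth, one-parameter subgroup of a Lie group. In either case $Y^s_{[k]}$ solves a linear equation with constant coefficients whose exponents lie in $\Gamma^\ru(\mu)$ and whose forcing lies in $\cE^\ru_{K'}(\mu)$. This proves the claim for $Y$, and time reversal gives it for $X$.
\end{proof}

\subsection{Connection coordinates}

On an edge $q$, choose a point $(0,\eta_q)$ in the local unstable manifold of its initial vertex and a point $(\xi_q,0)$ in the local stable manifold of its final vertex, with $|\xi_q|,|\eta_q|<R_0$. Through these points take the sections
\[
\Sigma_q^-=\{y\in\eta_q+H_q^-\},\qquad \Sigma_q^+=\{x\in\xi_q+H_q^+\}.
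\]
At an equilibrium, $H_q^\pm$ is a hyperplane transverse to the flow. At a periodic orbit it is the whole space. The flow along $q$ defines a local $C^r$ diffeomorphism
\[
G_q=(G^\rs,G^\ru):\Sigma_q^-\to\Sigma_q^+,\qquad (X,\eta)\mapsto(\xi,Y).
\]

Consider $\partial_\eta G^\ru(0,\eta_q)$ on $H_q^-$ at $\mu=0$. Its kernel $V_q$ represents the common tangent directions of the un/stable manifolds other than the flow direction. Let $W_q$ be a complement of its range, so that $\dim W_q$ is the codimension of $q$. Let $v\in V_q$ be the component of $\eta-\eta_q$ with respect to a fixed complement of $V_q$. Solve the range component of $Y-G^\ru(X,\eta)=0$ for the remaining component of $\eta$, and call the $W_q$-component $g_q$. This gives $C^r$ functions $\boldsymbol\xi_q,\boldsymbol\eta_q,g_q$ of $(X,Y,v,\mu)$ such that, locally,
\begin{equation}\label{e:conn}
G_q(X,\eta)=(\xi,Y)\quad\Longleftrightarrow\quad \xi=\boldsymbol\xi_q,\quad \eta=\boldsymbol\eta_q,\quad g_q=0 .
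\end{equation}
They are defined for $|X|,|Y|,|v|,|\mu|\leq\epsilon$, and for small $\epsilon$ we have $|\boldsymbol\xi_q|,|\boldsymbol\eta_q|<R_0$. The function $g_q(0,0,v,\mu)$ is the splitting function of $q$. Its Taylor expansion contains the usual Melnikov and tangency terms.

An orbit \emph{follows} an itinerary with data $(T,v)$ if it has the following three properties. It passes successively from $\Sigma_j^-$ to $\Sigma_j^+$ along $G_j$, with $|X|,|Y|\leq\epsilon$ and tangent coordinate $v_j$. Between $\Sigma_j^+$ and $\Sigma_{j+1}^-$ it spends the time $T_j$ in the box of radius $R_1$ at $p_j$. At an end of the itinerary it lies in the local stable or unstable manifold.

\section{Bifurcation equations}\label{s:bif}

Writing $(X_i,Y_i)$ for the output of the $i$th passage, we are led to the system
\begin{equation}\label{e:sys}
(X_i,Y_i)=S_i^{T_i}(\xi_i,\eta_i),\qquad
\xi_i=\boldsymbol\xi_i(X_{i-1},Y_i,v_i,\mu),\qquad
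\eta_i=\boldsymbol\eta_{i+1}(X_i,Y_{i+1},v_{i+1},\mu),
\end{equation}
and to the bifurcation functions
\[
\Xi_j(T,v,\mu)=g_j(X_{j-1},Y_j,v_j,\mu)\in W_j .
\]

\begin{theorem}\label{t:main}
Assume Hypothesis~\ref{h:1}. There are $\epsilon>0$ and $T_*\in\N$ such that the following holds for all itineraries, $\inf T_i\geq T_*$ and $|v|,|\mu|\leq\epsilon$. Fix integers $m\geq1$ and $0\leq k<r-1$.
\begin{enumerate}
\item System \eqref{e:sys} has a unique solution with $|X_i|,|Y_i|\leq\epsilon$, and $\|\Xi_j\|_r\leq C$. If the interior times are finite, an orbit with data $(T,v)$ exists if and only if all $\Xi_j$ vanish, and it is then unique. For small $\mu$, every orbit in a small neighbourhood of the network, other than the vertices, arises in this way.
\item For $|i-j|\leq m+1$ we have $\big\|\Xi_j-\Xi_j|_{T_i=\infty}\big\|_{r-1}\lesssim w_{j,i}$.
\item For small $\mu$ we have
\begin{gather*}
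\Xi_j=g_j(0,0,v_j,\mu)+\sum_I E_{j,I}+\cR_j,\\
\|\cR_j\|_k\lesssim\sum_{i=j-m}^{j+m-1}w_{j,i}\,\rho_i^{\,r-1-k}+w_{j,j-m-1}+w_{j,j+m}.
\end{gather*}
The first sum runs over the intervals $I\subset\{j-m,\dots,j+m-1\}$ that contain $j-1$ or $j$. Each $E_{j,I}$ is a linear combination of the entries of $\bigotimes_{i\in I}M_i^{T_i}$. Here $M_i^t$ is a matrix group, $C^{r-1}$ in $\mu$, with eigenvalues $e^{-\gamma t}$, where $\gamma\in\Gamma_i^\ru(\mu)$ if $i\geq j$ and $\gamma\in\Gamma_i^\rs(\mu)$ if $i<j$. The coefficients are $C^k$ functions of $\mu$ and of $v_i,v_{i+1}$, $i\in I$. They depend on the itinerary only through the edges $q_i,q_{i+1}$, $i\in I$.
\end{enumerate}
Parts 2 and 3 also hold with $g_j$ replaced by any $C^r$ function of $(X_{j-1},Y_j,v_j,\mu)$, in particular for the points at which the orbit crosses the sections.
\end{theorem}

For fixed $\mu$, each $E_{j,I}$ is a finite sum of products of terms $T_i^le^{-\gamma T_i}$. The matrix form keeps it regular when exponents collide as $\mu$ varies. The proof of parts 2 and 3 does not use that $g_j$ vanishes at the origin, so any small parameter value may replace $\mu=0$ in them.

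\begin{theorem}\label{t:an}
Assume in addition that $f$ is real analytic, and take analytic coordinates and sufficiently small boxes. Consider a finite itinerary, or a periodic one with periodic data. Fix $T,v,\mu$ and numbers $d_i\geq0$, periodic in the second case, with $d_i=0$ whenever $p_i$ is a periodic orbit or $T_i=\infty$. Then
\[
F(s)=\Xi_j(T+sd,v,\mu),\qquad s\geq0,
\]
is real analytic and extends to a bounded holomorphic function on a sector $|\arg(s-s_0)|<\theta$. If $F(s)=O(e^{-\Lambda s})$ for every $\Lambda$, then $F\equiv0$. The same holds for the difference of two such functions.
\end{theorem}

Theorem~\ref{t:main} is proven in \S\ref{s:solve}--\S\ref{s:complete}, and \S\ref{s:lead} identifies its leading terms. Theorem~\ref{t:an} is proven in \S\ref{s:an}.

\subsection{Solving for the passage coordinates}\label{s:solve}

Since $\|S^T\|_1\leq Ce^{-cT}$, system \eqref{e:sys} is a contraction in the supremum norm for large $T_*$. Now (F1) gives its solution and the $C^r$ bound. By Lemma~\ref{l:pass} and \eqref{e:conn}, the solution describes an orbit exactly when all $\Xi_j$ vanish.

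Consider an orbit in a small neighbourhood of the network. Whenever it is outside prescribed small neighbourhoods of the vertices, it is close to a compact piece of an edge $q$. By continuous dependence it crosses $\Sigma_q^\pm$ close to the base points, and it stays in the adjacent boxes for at least the time $T_*$. If it stays in a box for all positive or all negative time, it lies in the local stable or unstable manifold. Hence it is a vertex or follows an itinerary. This proves part 1.

The form of \eqref{e:sys} is unchanged by time reversal, so we treat only $i\geq j$ below. The next lemma cuts the solution inside the $i$th passage, which we denote by $(x(t),y(t))$, $0\leq t\leq T_i$.

\begin{lemma}\label{l:cut}
Let $j\leq i\leq j+m+1$ and $t,\tau\geq T_*$ in $\T_i$. There are maps $\Phi_t(y)$, $\cX_t(y)$ and $\cY_\tau(x)$, defined for $|x|,|y|\leq R_0$ and depending on the data other than $T_i$, such that $\Phi_t(0)=\Xi_j|_{T_i=\infty}$ and
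\[
\Xi_j=\Phi_t(y(t)),\qquad x(t)=\cX_t(y(t)),\qquad y(T_i-\tau)=\cY_\tau(x(T_i-\tau))
\]
whenever the right hand sides are defined. They satisfy $\|\cX_t\|_r+\|\cY_\tau\|_r\leq C$ and
\[
\|\cX_t\|_0\lesssim e^{-\kappa_i^\rs t},\qquad \|\cY_\tau\|_0\lesssim e^{-\kappa_i^\ru\tau},\qquad
\|\partial_y\Phi_t\|_{r-1}\lesssim w_{j,i}|_{T_i=t}.
\]
\end{lemma}

\begin{proof}
For an index $l$, prescribe $Y_l=Y$ and solve only the equations \eqref{e:sys} with index less than $l$. The same contraction argument turns $\xi_l$, $\eta_{l-1}$ and $\Xi_l$ into functions $\bar\xi_l(Y)$, $\bar\eta_{l-1}(Y)$ and $\bar\Xi_l(Y)$, bounded in $C^r$ jointly with the data.

For large $T_*$, the equation $Y=Y_l^t(\bar\xi_l(Y),y)$ is a contraction as well. Its solution $\cH_{l,t}(y)$ is bounded in $C^r$ and vanishes at $y=0$. By \eqref{e:pass} and (F2),
\[
\partial_y\cH_{l,t}=\big(1-\partial_\xi Y_l^t\,\partial_Y\bar\xi_l\big)^{-1}\partial_\eta Y_l^t,\qquad
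\|\partial_y\cH_{l,t}\|_{r-1}\lesssim e^{-\kappa_l^\ru t}.
\]
Define
\[
\Phi_t=\bar\Xi_j\circ\cH_{j,T_j}\circ\bar\eta_j\circ\cH_{j+1,T_{j+1}}\circ\dots\circ\bar\eta_{i-1}\circ\cH_{i,t},
\qquad
\cX_t(y)=X_i^t\big(\bar\xi_i(\cH_{i,t}(y)),y\big),
\]
and let $\cY_\tau$ be the time-reversed counterpart of $\cX_t$. The identities follow from uniqueness. The estimates follow from the chain rule, (F2) and \eqref{e:pass}.
\end{proof}

Taking $t=T_i$ gives
\[
\Xi_j-\Xi_j|_{T_i=\infty}=\int_0^1\partial_y\Phi_{T_i}(\sigma\eta_i)\,\eta_i\,d\sigma .
\]
Since $\eta_i$ is bounded in $C^r$, this proves part 2.

\subsection{Varying one travel time}

The following lemma is the central estimate. Let $F(T_i)$ be a component of $\Xi_j-\Xi_j|_{T_i=\infty}$, with all other data fixed.

\begin{lemma}\label{l:insert}
There is $K=K(n,r)$ such that for each $T_i$ there exists $e\in\cE_K^\ru(\mu)$ with
\[
\sup_{s\geq0}|F(T_i+s)-e(s)|\lesssim w_{j,i}\,\rho_i^{\,r-1}.
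\]
\end{lemma}

\begin{proof}
For bounded $T_i$ take $e=0$ and use part 2. Otherwise put $\rho=\rho_i$ and write $T_i=t+1+\tau$, where both $\kappa_i^\rs t$ and $\kappa_i^\ru\tau$ differ from $\kappa_i^*T_i$ by a bounded amount. This is possible because $\kappa_i^*/\kappa_i^\rs+\kappa_i^*/\kappa_i^\ru=1$.

For the passage of length $T_i+s$, the point $z=(x(t+1+s),y(t))$ is a fixed point of
\[
\cK(x,y)=S^{1+s}\big(\cX_t(y),\cY_\tau(x)\big),
\]
and $F(T_i+s)=\Phi_t(y(t))-\Phi_t(0)$. Only $S^{1+s}$ depends on $s$. By Lemma~\ref{l:cut} and (F3), the values of $\cK$ are $\lesssim\rho$ and its Lipschitz constant is $\lesssim\rho^{1-1/r}$. With $L=\lceil r\rceil$ iterations we therefore get $|z-\cK^L(0)|\lesssim\rho^r$.

Define $\tilde\cK$ by replacing $S^{1+s}$, $\cX_t$ and $\cY_\tau$ with their Taylor polynomials of degree $\ell$ at the origin. At points of size $\lesssim\rho$ we have $|\cK-\tilde\cK|\lesssim\rho^r$. Induction over the $L$ iterations shows that $(\tilde x,\tilde y)=\tilde\cK^L(0)$ satisfies $|(\tilde x,\tilde y)-z|\lesssim\rho^r$.

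Now $\tilde y$ is a polynomial of bounded degree in the Taylor coefficients of $S^{1+s}$. Its coefficients do not depend on $s$, and each monomial contains a Taylor coefficient of $Y^{1+s}$. Let $e(s)$ be the Taylor polynomial of degree $\ell$ of $\Phi_t-\Phi_t(0)$, evaluated at $\tilde y$. It has no constant term, so Lemma~\ref{l:jet} gives $e\in\cE^\ru_K(\mu)$ for a bounded $K$. Finally,
\[
|F(T_i+s)-e(s)|\lesssim w_{j,i}|_{T_i=t}\,\rho^r\leq C\,w_{j,i}\,\rho^{r-1},
\]
because $e^{-\kappa_i^\ru\tau}$ is comparable to $\rho$.
\end{proof}

We now eliminate $e$, whose dependence on the data has not been controlled. Put $\chi(z)=\prod(z+\gamma)^K$ if $\T_i=\R$, and $\chi(z)=\prod(z-e^{-\gamma})^K$ if $\T_i=\Z$. The product runs over all formal sums $\gamma\in\Gamma_i^\ru$ with at most $K$ summands. It is symmetric in the $a_\nu$ and in the $b_\nu$, so its coefficients are real and $C^{r-1}$ in $\mu$.

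Apply $\chi$ to $d/ds$ or to the unit shift, respectively. The kernel has dimension $D=\deg\chi$ and contains $\cE^\ru_K(\mu)$. Take $h=1$ if $\T_i=\Z$, and otherwise $h>0$ with $h|\Im\gamma|<\pi$ for all these $\gamma$. An element $e$ of the kernel is determined by its samples $(e(ah))_{0\leq a<D}$. Translation by $s$ acts on the samples as a matrix group $M_i^s$. This group has eigenvalues $e^{-\gamma s}$ and depends analytically on the coefficients of $\chi$.

Put $U(T_i)=(F(T_i+ah))_{0\leq a<D}$. For $s\in[0,1]\cap\T_i$, Lemma~\ref{l:insert} bounds $U(T_i+s)-M_i^sU(T_i)$ by $w_{j,i}\rho_i^{r-1}$ in the supremum norm. Part 2 bounds it by $w_{j,i}$ in $C^{r-1}$. If the itinerary is cut down to a bounded window, (F3) applies and yields
\begin{equation}\label{e:rec}
\|U(T_i+s)-M_i^sU(T_i)\|_k\lesssim w_{j,i}\,\rho_i^{\,r-1-k}.
\end{equation}
For $\T_i=\R$ this norm includes derivatives in $s$.

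\subsection{Completing the expansion}\label{s:complete}

\noindent\underline{Step 1:} Decomposition.

By part 2 we may set $T_{j-m-1}=T_{j+m}=\infty$. The error is accounted for by the last two terms in the bound on $\cR_j$. For a subset $I$ of the remaining window put
\[
F_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\;\Xi_j\big|_{T_l=\infty\text{ for }l\notin I'} .
\]
Then $\Xi_j=\sum_IF_I$ and $F_\emptyset=g_j(0,0,v_j,\mu)$. An infinite time decouples \eqref{e:sys}. Hence $F_I=0$ for nonempty $I$ unless $I$ is an interval containing $j-1$ or $j$, and in that case $F_I$ involves only the edges named in the theorem.

Fix such an interval. For each $i\in I$, the function $F_I$ is a signed sum of differences $\Xi_j-\Xi_j|_{T_i=\infty}$, with some other times infinite. It is therefore $\lesssim w_{j,i}$ in $C^{r-1}$ for every $i\in I$, and it satisfies \eqref{e:rec} in every variable.

Let $U(N)$, $N\in\N_0^I$, be the array of samples of a component of $F_I$ in all these variables, based at $T_i=T_*+N_i$. Each $M_i$ acts on its own index of the array, so the $M_i$ commute. With $\varepsilon(T)=\max_{i\in I}w_{j,i}\rho_i^{r-1-k}$ and unit vectors $\mathbf e_i$, we have
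\begin{equation}\label{e:lattice}
\|U(N)\|_k\leq Ce^{-c|N|},\qquad \|U(N+\mathbf e_i)-M_iU(N)\|_k\lesssim\varepsilon(N).
\end{equation}
In this step and the next, these norms refer to $(v,\mu)$ only.

\medskip\noindent\underline{Step 2:} Telescoping.

Group the eigenvalues of each $M_i$ by the value $\lambda_i>0$ of $\Re\gamma$ at $\mu=0$. For $\lambda=(\lambda_i)_{i\in I}$, let $P$ be the product of the corresponding spectral projections, and put $M^N=\prod M_i^{N_i}$. For any $\delta'>0$ and small $\mu$, Cauchy's integral formula gives
\[
\|M^{\pm N}P\|_k\leq Ce^{\mp\lambda\cdot N+\delta'|N|}.
\]
Put $b(N)=M^{-N}PU(N)$ and $\Theta(N)=\lambda\cdot N+\log\varepsilon(N)$. As a maximum of linear forms, $\Theta$ is subadditive and positively homogeneous. By \eqref{e:lattice}, for any $\delta'>0$ and small $\mu$,
\[
\|b(N+\mathbf e_i)-b(N)\|_k\leq Ce^{\Theta(N)+\delta'|N|}.
\]
There are two cases.

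Suppose $\Theta\geq0$ on $\N_0^I$. Then $\Theta(\sigma N)\leq\Theta(N)$ for $0\leq\sigma\leq1$. Summing along a lattice path that stays near the segment from $0$ to $N$ gives $\|b(N)\|_k\leq C(1+|N|)e^{\Theta(N)+\delta'|N|}$. In this case put $b_\lambda=0$.

Suppose instead that $\Theta(d)<0$ for some $d\in\N_0^I$. Since $\Theta(N+ld)\leq\Theta(N)+l\Theta(d)$, the sequence $b(N+ld)$ converges geometrically as $l\to\infty$ when $\delta'$ is small. Its limit $b_\lambda$ does not depend on $N$, because the increments in every direction tend to zero along the ray. Moreover, $\|b(N)-b_\lambda\|_k\leq Ce^{\Theta(N)+\delta'|N|}$.

In both cases $b_\lambda$ is independent of $\delta'$, and
\[
\|PU(N)-M^Nb_\lambda\|_k\leq Ce^{3\delta'|N|}\varepsilon(N).
\]
Both terms on the left are also $O(e^{-c|N|})$. Given $\delta$, choose $3\delta'\leq c\delta$ and take the geometric mean of the two bounds with weights $1-\delta$ and $\delta$. This bounds the left hand side by $C\varepsilon(N)^{1-\delta}$.

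\medskip\noindent\underline{Step 3:} Conclusion.

Let $E_{j,I}(T)$ be the first entry of $\sum_\lambda M^{T-T_*}b_\lambda$. At lattice points we have shown that $\|F_I-E_{j,I}\|_k\lesssim\varepsilon(T)$. Applying \eqref{e:rec} successively in each continuous variable extends this to all $T$, including the derivatives in $T$. This proves part 3. The only property of $g_j$ that was used is its $C^r$ bound, so Theorem~\ref{t:main} is proven.\qed

\subsection{Leading terms}\label{s:lead}

We relate the expansion to the classical formula. Take $I=\{j\}$, so that $T_{j\pm1}=\infty$. Put $\xi^0=\boldsymbol\xi_j(0,0,v_j,\mu)$ and $\eta^0=\boldsymbol\eta_{j+1}(0,0,v_{j+1},\mu)$, and define
\[
\psi(t)=\partial_Yg_j(0,0,v_j,\mu)\,\partial_\eta Y^t(\xi^0,0),\qquad \varphi(\tau)=Y^\tau(0,\eta^0).
\]
The rows of $\psi$ are decaying adjoint solutions along the incoming orbit, and $\varphi$ is the outgoing orbit in backward time. In Lemma~\ref{l:cut} we have $\partial_y\Phi_t(0)=\psi(t)$ and $\cY_\tau(0)=\varphi(\tau)$.

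Cut at $T_j=t+\tau$ with $\kappa_j^\rs t-\kappa_j^\ru\tau$ bounded. The estimates in that lemma give $|y(t)-\varphi(\tau)|\lesssim\rho_j^{2-1/r}$, and hence
\[
F_{\{j\}}=\psi(t)\varphi(\tau)+O(e^{-(\kappa_j^\ru+c)T_j}).
\]
For $s\in[0,1]\cap\T_j$ we have $\psi(t+s)=\psi(t)(B^s+O(e^{-ct}))$ and $\varphi(\tau+s)=(B^s+O(e^{-c\tau}))\varphi(\tau)$. Let $P$ be the spectral projection for the exponents $b_\nu$ that have real part $\kappa_j^\ru$ at $\mu=0$. For small $\mu$, variation of constants shows that $\psi_j=\lim\psi(t)B^{-t}P$ and $\varphi_j=\lim PB^{-\tau}\varphi(\tau)$ exist, and that
\[
F_{\{j\}}=\psi_jB_j^{T_j}\varphi_j+O(e^{-(\kappa_j^\ru+c)T_j}).
\]
Thus $\psi_jB_j^{T_j}\varphi_j$ is the leading part of $E_{j,\{j\}}$. For a simple leading eigenvalue or conjugate pair it is the cosine term of \cite{Lin,Ra}. It then vanishes identically only if $\varphi_j=0$ or $\psi_j=0$, that is, at an orbit or inclination flip. The stable side is analogous, and we mark it by hats.

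Now take $r=3$, $m=1$ and $k=0$. Let $\sigma^{\ru/\rs}$ be the minimum of $\kappa^\rs$, $\kappa^\ru$ and the gap between the leading and the next un/stable real parts. All other exponents in $\Gamma^{\ru/\rs}(0)$ have real part at least $\kappa^{\ru/\rs}+\sigma^{\ru/\rs}$. Also, $2\kappa^*\geq\min\{\kappa^\rs,\kappa^\ru\}$, and $|E_{j,\{j-1,j\}}|\lesssim w_{j,j-1}^2+w_{j,j}^2$. Hence
\begin{equation}\label{e:C3}
\begin{gathered}
\Xi_j=g_j(0,0,v_j,\mu)+\psi_jB_j^{T_j}\varphi_j+\hat\psi_jA_{j-1}^{T_{j-1}}\hat\varphi_j+\cR,\\
|\cR|\lesssim e^{-(\kappa_j^\ru+\sigma_j^\ru)T_j}+e^{-(\kappa_{j-1}^\rs+\sigma_{j-1}^\rs)T_{j-1}}+w_{j,j+1}+w_{j,j-2}.
\end{gathered}
\end{equation}
The last two terms are resolved by taking $m=2$. In our normalisation, the relative errors in \cite{Ra} that correspond to the first two terms are $e^{-\sigma T/2}$, up to an arbitrarily small loss.

Under the transversality hypothesis of \cite{Ra}, the values $g_q(0,0,0,\mu)$ can be taken as new parameters, which puts the equations in the form used there. We keep $\mu$ in the exponents, since $|\mu|T_i$ need not be small.

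\subsection{Analytic vector fields}\label{s:an}

We use Siegel's theorem \cite{Si}, see also \cite{Ar}, in the following form.

\medskip\noindent\emph{For given $n$ and $L$ there is $\epsilon_0>0$ with this property. Let $\nu\in\mathbb C^n$ satisfy $|\alpha\cdot\nu|\geq|\alpha|^{-L}$ for all $\alpha\in\Z^n\setminus\{0\}$. Let $g=O(|z|^2)$ be holomorphic on the unit polydisc with $|g|\leq\epsilon_0$. Then a holomorphic map $z+O(|z|^2)$, from the polydisc of radius $1/2$ to the unit polydisc, sends orbits of $\dot z=\diag(\nu)z$ to orbits of $\dot z=\diag(\nu)z+g(z)$.}

\medskip\noindent No upper bound on $|\nu|$ is needed. Indeed, the Newton step in the proof solves $Dh\,\diag(\nu)z-\diag(\nu)h=g$ and replaces $g$ by $(1+Dh)^{-1}(g\circ(\mathrm{id}+h)-g)$, so $\nu$ enters only through the divisors.

\begin{proof}[Proof of Theorem~\ref{t:an}]
Let $I$ be the finite set of indices, modulo the period, with $d_i>0$. In this proof constants may depend on the fixed data, but not on $\sigma$ or $\Lambda$ below. Real analyticity of $F$ follows from the analytic implicit function theorem.

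\medskip\noindent\underline{Step 1:} Complexification.

Take the boxes so small that the contraction in Lemma~\ref{l:pass} works for complex data, and for all nearby holomorphic vector fields that leave $\{x=0\}$ and $\{y=0\}$ invariant. After eliminating the equations \eqref{e:sys} with $i\notin I$, we have for $Z=(X_i,Y_i)_{i\in I}$
\begin{equation}\label{e:fin}
Z_i=S_i^{T_i+sd_i}(\mathsf k_i(Z)),\qquad F=\mathsf g(Z).
\end{equation}
Here $\mathsf k_i$ and $\mathsf g$ are holomorphic near $0$, and $\mathsf k_i(0)$ lies in the interior of the box. The difference of two such functions has the same form.

Suppose the passage maps in \eqref{e:fin} are replaced by sufficiently small holomorphic maps that depend holomorphically on further parameters. By Cauchy's estimates, \eqref{e:fin} remains a contraction. Hence $\mathsf g(Z)$ is bounded and holomorphic in these parameters.

Multiplying the local vector field by a real constant near $1$ multiplies the travel time by that constant. Complex constants therefore continue $S^T$ holomorphically to a sector, in which it is exponentially small. This gives the extension of $F$.

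\medskip\noindent\underline{Step 2:} A circle without resonances.

At each $p_i$, $i\in I$, choose complex bases in $x$ and in $y$ that make the linearisation triangular, with diagonal $\nu\in\mathbb C^n$. Fix $\omega\in\R^n$ with $|\alpha\cdot\omega|\geq c|\alpha|^{-n}$ for all $\alpha\in\Z^n\setminus\{0\}$. Add $\zeta\diag(\omega)z$ to the local vector field, leaving $\mathsf k_i$ and $\mathsf g$ unchanged. For large $s$, the resulting function $F_\zeta(s)$ is holomorphic on a fixed disc $|\zeta|\leq\zeta_0$, and $F_0=F$.

The divisor $\alpha\cdot(\nu+\zeta\omega)$ vanishes at a single point $\zeta_\alpha$. Let $\sigma>0$ be small. Since $\sum|\alpha|^{-n-1}<\infty$, there is a radius $\sigma'\in[\sigma,2\sigma]$ at distance at least $c\sigma|\alpha|^{-n-1}$ from every $|\zeta_\alpha|$, for all $i\in I$. On the circle $|\zeta|=\sigma'$ we then have
\[
|\alpha\cdot(\nu+\zeta\omega)|\geq c\sigma|\alpha|^{-2n-1},\qquad\alpha\in\Z^n\setminus\{0\}.
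\]
In particular, the linearisation is diagonalised by a matrix which, like its inverse, has norm at most $\sigma^{-C}$.

After rescaling time by $c\sigma$ and space by a power of $\sigma$, Siegel's theorem applies. Undo these linear changes and use Cauchy's estimates. This gives a map $H$ on a complex box of radius $\varrho=\sigma^C$ that sends orbits of the linearisation to orbits, with $H(0)=0$ and $\|DH-1\|\leq1/10$. Its Taylor coefficients are continuous in $\zeta$ on the circle.

\medskip\noindent\underline{Step 3:} A convergent series on the circle.

Choose $t_0=C\log(1/\sigma)$ with $\|S^{t_0}\|_1\leq\varrho/10$. For matrices $\mathsf A,\mathsf B$ of norm at most $1$, consider
\[
(x^-,y^-)=H(\tilde x,\mathsf B\tilde y),\quad (x^+,y^+)=H(\mathsf A\tilde x,\tilde y),\quad
x^-=X^{t_0}(\xi,y^-),\quad y^+=Y^{t_0}(x^+,\eta).
\]
Since $H$ is $C^1$-close to the identity, this is a contraction for $(\tilde x,\tilde y)$ in the box of radius $\varrho$. The output $(X^{t_0}(x^+,\eta),Y^{t_0}(\xi,y^-))$ has size at most $\varrho/10$ and is holomorphic in $(\mathsf A,\mathsf B,\xi,\eta)$. For $\mathsf A=A^{T-2t_0}$ and $\mathsf B=B^{T-2t_0}$, it equals $S^T(\xi,\eta)$ by uniqueness.

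Let $\gamma_1(\zeta),\dots,\gamma_M(\zeta)$ list the numbers $d_ia_\nu(\zeta)$ and $d_ib_\nu(\zeta)$ for $i\in I$. They are affine in $\zeta$, and their real parts are at least $c$. For $T=T_i+sd_i$, the matrices $\mathsf A,\mathsf B$ are linear in the quantities $e^{-\gamma_l s}$, with coefficients bounded by $\sigma^{-C}$. By Step 1, $F_\zeta(s)$ is thus a holomorphic function of these quantities, bounded by $C$ on a polydisc of radius $\sigma^C$. For $|\zeta|=\sigma'$ and $s\geq s_1=C\log(1/\sigma)$ we obtain
\begin{equation}\label{e:series}
F_\zeta(s)=\sum_{\alpha\in\N_0^M}c_\alpha(\zeta)e^{-\alpha\cdot\gamma(\zeta)s},\qquad |c_\alpha(\zeta)|\leq C\sigma^{-C|\alpha|},
\end{equation}
with continuous $c_\alpha$. We enlarge the constant in $s_1$ so that the terms at $s=s_1$ are at most $C2^{-|\alpha|}$.

\medskip\noindent\underline{Step 4:} Averaging.

Let $\Lambda_0$ be large. Only $O(\Lambda_0^M)$ of the numbers $\Re\alpha\cdot\gamma(0)$ are below $3\Lambda_0$. Hence some $\Lambda\in[\Lambda_0,2\Lambda_0]$ has distance at least $c\Lambda_0^{-M}$ from all of them. Take $\sigma=\Lambda_0^{-M-2}$. Then $\Re\alpha\cdot\gamma(\zeta)\neq\Lambda$ for all $\alpha$ and all $|\zeta|\leq2\sigma$. Indeed, for $|\alpha|\leq C\Lambda_0$ it moves by $O(\Lambda_0^{-M-1})$, and for larger $|\alpha|$ it exceeds $2\Lambda_0$.

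The mean of \eqref{e:series} over the circle is $F(s)$. Separating the terms with real part below and above $\Lambda$ gives
\begin{equation}\label{e:split}
F(s)=E(s)+O\big(e^{-\Lambda(s-s_1)}\big),\qquad E(s)=\int e^{-\gamma s}\,d\mathfrak m(\gamma),\qquad s\geq s_1.
\end{equation}
Here $\mathfrak m$ is a finite complex measure with compact support in $\{0\leq\Re\gamma<\Lambda\}$, and the implied constant is independent of $\Lambda_0$.

Suppose that $F$ decays faster than every exponential. Then $E(s)=O(e^{-\Lambda s})$, so $\int_0^\infty e^{zs}E(s)\,ds$ is holomorphic for $\Re z<\Lambda$. For $\Re z<0$ it equals $\int(\gamma-z)^{-1}d\mathfrak m(\gamma)$, which is holomorphic outside the convex hull of the support and tends to zero at infinity. Together they define an entire function, which vanishes by Liouville's theorem. Hence $E\equiv0$.

By \eqref{e:split}, $|F(s)|\leq Ce^{-\Lambda_0(s-C\log\Lambda_0)}$ for all large $\Lambda_0$ and $s\geq C\log\Lambda_0$. The choice $\log\Lambda_0=s/(2C)$ gives
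\[
|F(s)|\leq C\exp(-e^{cs}).
\]
Map the sector to the right half-plane by $(s-s_0)^{\pi/(2\theta)}$. Then $F$ becomes a bounded holomorphic function that decays faster than every exponential on the positive axis. By the Phragm\'en--Lindel\"of principle, $F\equiv0$.
\end{proof}

\section{Sample bifurcation analyses}\label{s:sample}

\subsection{A chain for which the remainder is attained}

\begin{proposition}\label{p:sharp}
Let $r>1$, let $0\leq k<r-1$ be an integer, and let $j\leq i$. Prescribe positive rates at $p_j,\dots,p_i$, and prescribe whether $p_i$ is an equilibrium or a periodic orbit. There is a $C^r$ family in $\R^3$, with $\mu\in\R$, and a chain with these data for which the following holds.

Put $T_l=d_lN$ for $j\leq l\leq i$, with any positive integers $d_l$, and $T_l=\infty$ otherwise. For no exponential polynomial $E(N)$ and no $\delta>0$ is
\[
\partial_\mu^k\Xi_j\big|_{v=\mu=0}-E(N)=O\big(w_{j,i}\,\rho_i^{\,r-1-k+\delta}\big).
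\]
\end{proposition}

For $d_j\gg\dots\gg d_i$, the other terms of \eqref{e:intro} are smaller than this bound. So the exponent of $\rho_i$ cannot be raised even if the other terms are left unchanged. The case $i<j$ follows by time reversal.

\begin{proof}
First let all vertices be periodic orbits, with local flows
\[
\dot x=-\kappa_l^\rs x,\qquad \dot y=\big(\kappa_l^\ru+\Delta_l(x,y,\mu)\big)y,\qquad \dot\vartheta=1,\qquad\vartheta\in\R/\Z,
\]
on disjoint solid tori. Take $\xi_q=\eta_q=1$, and join the tori by flow tubes that realise the orientation preserving maps
\[
G_j(X,\eta)=(\eta,(\eta-1)^2-X),\qquad G_l(X,\eta)=(1+X,\eta-1)\quad(l>j).
\]
Put $\Delta_l=0$ for $l\neq i$. At $v=0$ we have $\Xi_j=Y_j$ and $\eta_l=1+Y_{l+1}$, so that
\[
\Xi_j=\sum_{l=j}^{i-1}w_{j,l}+w_{j,i}\exp\Big(-\int_0^{T_i}\Delta_i\,dt\Big).
\]
The integral is taken along the $i$th passage. Its boundary data are $\eta_i=1$ and $\xi_i$, where $\xi_i$ is independent of $\mu$ and tends to $1$ as $N\to\infty$.

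Let $\beta_1\geq0$ be a smooth bump function supported near $(1,1)$ and positive there. Let $\beta_2$ be smooth with compact support and equal to $\mu^k$ near $0$. With $\varrho_\nu=e^{-\kappa_i^*\nu!}$ and large $\nu_0$, put
\[
\Delta_i=\sum_{\nu\geq\nu_0}\nu^{-1}\varrho_\nu^{\,r-1}\,\beta_1(x/\varrho_\nu,y/\varrho_\nu)\,\beta_2(\mu/\varrho_\nu).
\]
The summands of $y\Delta_i$ have disjoint supports and $C^r$ norms $O(1/\nu)$, so the vector field is $C^r$.

The passage meets the $\nu$th support only if $|T_i-\nu!|\leq C$. For $T_i=\nu!$ it passes through $\varrho_\nu(1+o(1),1+o(1))$. Hence
\[
u(N)=\partial_\mu^k\Big(\Xi_j-\sum_{l=j}^iw_{j,l}\Big)\Big|_{v=\mu=0}
\]
vanishes outside these clusters of bounded length. For $d_iN=\nu!$, which has an integer solution for all large $\nu$, we have
\[
|u(N)|\geq c\,\nu^{-1}w_{j,i}\,\rho_i^{\,r-1-k}.
\]

If $E$ existed, some exponential polynomial $E'$ would approximate $u$ within the stated bound. Then $E'$ would itself obey that bound in the long gap before each cluster. It satisfies a fixed linear recurrence, so it would obey the bound on the cluster too, and so would $u$. This is impossible, since $\varrho_\nu^\delta=o(1/\nu)$.

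To make $p_i$ an equilibrium, replace $\dot\vartheta=1$ there by $\dot x'=-\kappa_i^\rs x'$. Use the sections $x=1$ and $y=1$, and let $x'$ take the role of $\xi-1$ on the incoming section. The outgoing edge is arbitrary, and the formula for $\Xi_j$ is unchanged.
\end{proof}

\subsection{Periodic orbits near a homoclinic orbit}

Let $q$ be a homoclinic orbit to a hyperbolic equilibrium at $\mu=0$. Assume that it is nondegenerate, that is, the tangent spaces of the un/stable manifolds along $q$ meet only in the flow direction. Then $V_q=\{0\}$ and $\dim W_q=1$.

A nearby periodic orbit is called $1$-periodic if it follows $q$ once per period. By Theorem~\ref{t:main}, these orbits correspond to the zeros $T\geq T_*$ of the scalar function
\[
F(T)=\Xi_0\big((\dots,T,T,\dots),0,0\big).
\]

\begin{corollary}\label{c:dulac}
Let $f$ be real analytic and $q$ as above. Then exactly one of the following holds.
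\begin{enumerate}
\item There is a $1$-periodic orbit for every $T\geq T_*$.
\item There are $\lambda>0$, $l\in\N_0$ and a nonzero real trigonometric sum $P$ such that
\[
F(T)=T^le^{-\lambda T}\big(P(T)+o(1)\big).
\]
The number of $1$-periodic orbits with $T\in[N,N+1]$ is bounded independently of $N$. If all eigenvalues of the equilibrium are real, their total number is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{t:main} with large $r$ and $m$ shows that, for each $\Lambda$, the function $F$ is an exponential polynomial up to $O(e^{-\Lambda T})$. If the whole expansion vanishes, then $F\equiv0$ by Theorem~\ref{t:an}. Otherwise its dominant terms give the stated asymptotics. For real eigenvalues all exponents are real, so $P$ is a nonzero constant. The analytic function $F$ then has finitely many zeros.

In general, $\tilde F=T^{-l}e^{\lambda T}F$ is of exponential type in the sector of Theorem~\ref{t:an}, and bounded on the real axis. The Phragm\'en--Lindel\"of principle, applied to $\tilde Fe^{\pm\mathrm iCT}$ in the two half-sectors, gives $|\tilde F|\leq Ce^{C|\Im T|}$. Since $P$ is almost periodic, every sufficiently distant interval of length $C$ contains a point where $|\tilde F|\geq c$. Jensen's formula on discs of fixed radius about these points bounds the number of zeros per unit interval.
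\end{proof}

No flip or resonance has been excluded. If $P$ changes sign, as it does for a generic Shil'nikov saddle-focus, then the zeros of $F$ are eventually relatively dense. The linear bound on the number of $1$-periodic orbits in terms of the period is then attained, up to a constant factor.

\end{document}
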